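\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,makecell}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bC}{\bar{\mathcal{C}}}
\newcommand{\bsC}{\bar{\mathscr{C}}}
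\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\Par}{\mathrm{Par}(2)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp conditions for consistency in $k$-means clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchard, Jaffe, and Zhivotovskiy showed that $k$-means clustering can be inconsistent when the variance is infinite, and that consistency is restored by requiring each cluster to contain at least $\gamma_n$ of the $n$ samples. They asked for the sharpest such constraint, and we answer this question. For nondecreasing $\gamma_n=o(n)$, the excess distortion converges almost surely to its infimum whenever $\sum_n\Pp(\|X\|^2>n\gamma_n)<\infty$. It does so for all distributions with a finite infimum if and only if $\sum_n 1/(n\gamma_n)<\infty$; for convergence in probability, the exact condition is $\gamma_n\to\infty$. We also prove a converse to Pollard's theorem: when the population centers are unique, the unconstrained empirical centers converge to them almost surely if and only if the variance is finite, and in probability if and only if $t^2\,\Pp(\|X\|>t)\to0$. Finally, no deterministic constraint recovers the population centers whenever they exist, but a simple data-driven constraint does.
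\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Pollard \cite{Pollard} proved that $k$-means clustering of i.i.d.\ samples of a random vector $X$ in $\R^d$ is strongly consistent when $\E\|X\|^2<\infty$. Blanchard, Jaffe, and Zhivotovskiy \cite{BJZ} observed that the population problem still makes sense when only $\E\|X\|<\infty$. They showed by examples that consistency can then fail, because a few outliers may take a cluster for themselves. They also showed that it is restored if every cluster must contain at least $\gamma_n$ samples, for suitable $\gamma_n$, and they posed the problem of finding the sharpest such constraint. This paper solves that problem. The answer is governed by the conditions
\begin{align}
&\sum_{n=1}^\infty \Pp\big(\|X\|^2>n\gamma_n\big)<\infty, \tag{S}\label{S}\\
&\lim_{n\to\infty} n\,\Pp\big(\|X\|^2>n\gamma_n\big)=0, \tag{W}\label{W}
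\end{align}
for strong and weak consistency respectively. Condition \eqref{S} is Pollard's hypothesis $\E\|X\|^2<\infty$ when $\gamma_n=1$, and it is Kolmogorov's hypothesis $\E\|X\|<\infty$ when $\gamma_n=n$.

The leading example of \cite{BJZ} gives a first impression. Let $d=1$ and $k=2$, and let $X$ be symmetric with $\Pp(|X|>t)=t^{-2}$ for $t\ge1$; the law of $|X|$ is denoted $\Par$. The population centers are $\{-2,2\}$, and the results of \cite{BJZ} guarantee that the empirical centers converge to them when $\gamma_n$ is a small multiple of $n$. We show that, among nondecreasing sequences $\gamma_n=o(n)$, convergence in probability holds exactly when $\gamma_n\to\infty$, and almost sure convergence holds exactly when $\sum_n1/(n\gamma_n)<\infty$. Thus $\log n\,(\log\log n)^{2}$ points per cluster are enough for almost sure convergence, and $\log n\,\log\log n$ points are not.

\subsection{Problem statement}

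Fix $d\ge1$ and $k\ge2$, and assume throughout the paper that $\E\|X\|<\infty$. Let $\sC_k$ be the collection of non-empty subsets of $\R^d$ with at most $k$ points. The \emph{excess distortion} of $\cC\in\sC_k$ is
\[
D_X(\cC):=\E\Big[\min_{c\in\cC}\|X-c\|^2-\|X\|^2\Big],
\]
and $\sC_k(X)$ denotes the collection of its minimizers. As in \cite{BJZ}, there are three cases:
\begin{itemize}
\item[(i)] the infimum of $D_X$ over $\sC_k$ is attained;
\item[(ii)] the infimum is finite but not attained;
\item[(iii)] the infimum is $-\infty$.
\end{itemize}

Let $X_1,X_2,\ldots$ be independent copies of $X$. A Voronoi partition of $\R^d$ into at most $k$ regions is \emph{$\gamma$-balanced} if each region contains at least $\gamma$ of $X_1,\ldots,X_n$. Balanced $k$-means clustering minimizes the within-cluster sum of squares over these partitions and returns the set of cluster means. We write $\bsC_{n,k,\gamma}$ for the collection of its possible outputs. The choice $\gamma=1$ gives ordinary $k$-means clustering. A sequence of integers $1\le\gamma_n\le n$ is \emph{distortion-consistent} for $X$ if
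\[
\max_{\bC\in\bsC_{n,k,\gamma_n}}D_X(\bC)\to\inf_{\cC\in\sC_k}D_X(\cC).
\]
In case (i), it is \emph{center-consistent} for $X$ if
\[
\max_{\bC\in\bsC_{n,k,\gamma_n}}\dH(\bC,\sC_k(X))\to0,
\]
where $\dH$ is the Hausdorff distance and $\dH(\bC,\sC_k(X)):=\inf_{\cC\in\sC_k(X)}\dH(\bC,\cC)$. We add the word \emph{strongly} for almost sure convergence and \emph{weakly} for convergence in probability.

The best previous guarantees are those of \cite[Sections 4 and 5]{BJZ}. In cases (i) and (ii), a sequence $\gamma_n=o(n)$ is weakly distortion-consistent if $\gamma_n/(\log n)^2\to\infty$. It is strongly distortion-consistent if $\gamma_n\ge(\log n)^4$, and a remark there lowers this to $(\log n)^3(\log\log n)^2$. In case (i), the sequence $\lceil\alpha n\rceil$ is strongly center-consistent if $X$ has a density and $\alpha>0$ is below a threshold depending on the law of $X$.

\subsection{Main results}

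We begin with the excess distortion (Section~\ref{sec:distortion}). Our main theorem says that a nondecreasing sequence $\gamma_n=o(n)$ is strongly distortion-consistent under \eqref{S} and weakly distortion-consistent under \eqref{W}, in all three cases and with no further assumption on $X$ (Theorem~\ref{thm:main}). We then characterize the sequences, monotone or not, that work for every law in case (i), or for every law in case (ii) (Theorem~\ref{thm:universal}). The answer is the same in both cases and does not depend on $k$ or $d$.

For the cluster centers (Section~\ref{sec:centers}), the relevant population-level distinction is whether a center can move to infinity at no cost. We call $X$ \emph{subcritical} if it cannot, and we characterize this property by one strict inequality (Proposition~\ref{prop:subcritical}). For subcritical laws without atoms, \eqref{S} and \eqref{W} are necessary and sufficient for both kinds of consistency (Theorem~\ref{thm:criterion}). For ordinary $k$-means we obtain a converse to Pollard's theorem, together with the exact condition for weak consistency (Corollary~\ref{cor:pollard}). The converse assumes only that $\sC_k(X)$ is non-empty and bounded, and Student's $t_2$ distribution shows that boundedness is needed (Example~\ref{ex:t2}).

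Case (i) as a whole behaves differently. Each law admits a center-consistent sequence $\gamma_n=o(n)$ (Proposition~\ref{prop:each}), but each deterministic sequence fails for some law with unique population centers (Theorem~\ref{thm:impossible}). This obstacle disappears when $\gamma_n$ may depend on the data: one explicit rule is strongly center-consistent for every law in case (i) (Theorem~\ref{thm:adaptive}). Table~\ref{tab} summarizes the results. What we do not determine is the exact threshold for an individual law that is not subcritical.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{goal} & \textbf{in probability} & \textbf{almost surely}\\
\hline
\makecell{centers, no constraint, for a given law\\ with $\sC_k(X)$ non-empty and bounded} & $t^2\,\Pp(\|X\|>t)\to0$ & $\E\|X\|^2<\infty$\\
\hline
\makecell{centers or excess distortion, for a given\\ subcritical law without atoms} & \eqref{W} & \eqref{S}\\
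\hline
\makecell{excess distortion, for all laws in case (i)\\ or for all laws in case (ii)} & $\gamma_n\to\infty$ & $\sum_n1/(n\gamma_n)<\infty$\\
\hline
centers, for all laws in case (i) & \multicolumn{2}{c|}{\makecell{impossible with deterministic $\gamma_n$,\\ possible with data-driven $\gamma_n$}}\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions for consistency. In the second and third rows, $\gamma_n$ is nondecreasing and $o(n)$.}
\label{tab}
\end{table}

\subsection{Related literature}

The closest work is \cite{BJZ}, from which we take the framework, the balanced procedure, the two-sided Pareto examples, and the insight that outliers cause the inconsistency. Under finite variance or stronger assumptions there is a large theory; see \cite{Jaffe} for consistency in general spaces and \cite{BDL,KKZ} for finite-sample bounds. In particular, Klochkov, Kroshnin, and Zhivotovskiy \cite{KKZ} bound the centers through the mass of the lightest cluster, as we do, and they also give an estimator that does not need to know this mass. Size constraints were studied algorithmically by Ng \cite{Ng}. Trimming \cite{Trimmed} is another way to handle outliers, but it changes the population target.

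Our proof differs from that of \cite{BJZ} in that it never estimates the mean of an individual cluster. It uses a one-sided, multiplicative comparison of the empirical and population objectives, in which the size of the centers is controlled by the empirical objective itself. The underlying maximal inequality (Lemma~\ref{lem:maximal}) combines known devices. These are symmetrization of a shifted process \cite{LRS,ZH}, integration of relative deviation bounds over level sets \cite{CGM,BJZ}, and localization of Vapnik--Chervonenkis bounds to a rare event \cite{GSC}. See \cite{Portier} for recent work on relative deviations. The form of \eqref{S}, and the summation argument that goes with it, come from Feller's strong law \cite{Feller46}. The inequality that defines subcriticality is in the spirit of the concentration-compactness principle of Lions \cite{Lions}.

\section{Preliminaries}

This section collects the notation and the elementary facts used later.

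\paragraph{Notation}
We write $\mu$ for the law of $X$, $\bar\mu_n$ for the empirical measure, $\bar X_n$ for the sample mean, and $\nu f$ for the integral of $f$ against $\nu$. We put $A_n:=\frac1n\sum_{i\le n}\|X_i\|$, so that $A_n\to\E\|X\|$ almost surely. For $\cC\in\sC_k$ let $\rho(\cC):=\max_{c\in\cC}\|c\|$. A family or sequence in $\sC_k$ is \emph{bounded} if $\rho$ is bounded on it. We use the Marcinkiewicz--Zygmund law in the following form: averages of i.i.d.\ variables with a finite moment of order $3/2$ differ from their expectation by $o(n^{-1/3})$ almost surely.

\subsection{Clustering definitions}

It is convenient to reverse signs. Define
\[
\ell_c(x):=2\langle c,x\rangle-\|c\|^2=\|x\|^2-\|x-c\|^2,\qquad f_\cC:=\max_{c\in\cC}\ell_c .
\]
The \emph{gain} of $\cC$ is $G(\cC):=\mu f_\cC=-D_X(\cC)$, and we put $G_j:=\sup_{\cC\in\sC_j}G(\cC)\in[0,\infty]$. Thus $G_1=\|\E X\|^2$. A sequence $\cC_m\in\sC_k$ is \emph{maximizing} if $G(\cC_m)\to G_k$. It is proved in \cite[Appendix B]{BJZ} that, for $k\ge2$,
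\begin{equation}\label{eq:weakL2}
G_k<\infty\quad\Longleftrightarrow\quad\text{there is $r<\infty$ with }\Pp(\|X\|>t)\le rt^{-2}\text{ for all }t>0 .
\end{equation}

On the $\dH$-compact set $\{\cC\in\sC_k:\rho(\cC)\le R\}$ we have $|f_\cC(x)-f_{\cC'}(x)|\le2(\|x\|+R)\,\dH(\cC,\cC')$. Hence $G$ is continuous. If $\cC_m$ is a bounded maximizing sequence, it follows that case (i) holds and $\dH(\cC_m,\sC_k(X))\to0$. The same bound and the strong law on finite nets show that, almost surely,
\begin{equation}\label{eq:ulln}
\sup_{\cC\in\sC_k,\ \rho(\cC)\le R}|\bar\mu_nf_\cC-G(\cC)|\to0\qquad\text{for all }R<\infty .
\end{equation}

\subsection{Voronoi regions}\label{subsec:voronoi}

The Voronoi partition of $\cC$ assigns each point to a nearest center, with ties broken by the lexicographic order of the centers. If $\nu(\cV)>0$ and $m$ is the mean of $\nu$ conditioned on $\cV$, then
\begin{equation}\label{eq:pyth}
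\nu(\ell_c\one_\cV)=\nu(\cV)\big(\|m\|^2-\|m-c\|^2\big).
\end{equation}
Deleting the centers whose regions have probability zero does not change the gain, while adding a new center from $\supp(X)$ increases it strictly. So if $\#\supp(X)\ge k$, then every optimal set has exactly $k$ points, and all its regions have positive probability. By \eqref{eq:pyth}, each of its centers is then the conditional mean of its region.

Our counterexamples are real-valued, and we place them on a coordinate axis of $\R^d$. Projecting a center onto the axis brings it strictly closer to every point of the axis, unless it already lies there. Hence $G_k$ does not depend on $d$, and neither does $\sC_k(X)$ when $\#\supp(X)\ge k$. All cluster means lie on the axis as well.

\subsection{Balance and constraints}

For a Voronoi partition $\sV$, let $\bar m_n(\cV)$ be the mean of the samples in $\cV\in\sV$, let $\bar m_n(\sV)$ be the set of these means, and put
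\[
\bar G_n(\sV):=\sum_{\cV\in\sV}\bar\mu_n(\cV)\|\bar m_n(\cV)\|^2,\qquad L_{n,\gamma}:=\max\{\bar G_n(\sV):\sV\text{ is $\gamma$-balanced}\}.
\]
Regions without samples are omitted. The within-cluster sum of squares equals $\sum_{i\le n}\|X_i\|^2-n\bar G_n(\sV)$. Therefore $\bsC_{n,k,\gamma}$ consists of the sets $\bar m_n(\sV)$ for which $\sV$ is $\gamma$-balanced and attains $L_{n,\gamma}$. If $\sV$ is the Voronoi partition of $\cC$, then \eqref{eq:pyth} gives
\begin{equation}\label{eq:sandwich}
\bar\mu_nf_\cC\le\bar G_n(\sV)\le\bar\mu_nf_{\bar m_n(\sV)} .
\end{equation}
In particular $L_{n,1}=\max_{\cC\in\sC_k}\bar\mu_nf_\cC$. Once the sample has $k$ distinct values, Subsection~\ref{subsec:voronoi} applied to $\bar\mu_n$ shows that $\bsC_{n,k,1}$ is exactly the collection of ordinary empirical $k$-means solutions.

If $\sV$ is $\gamma$-balanced and $\bC=\bar m_n(\sV)$, then the definitions give
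\begin{equation}\label{eq:radius}
\min_{c\in\bC}\|c\|^2\le\bar G_n(\sV)\le\rho(\bC)^2\le\frac n\gamma\,\bar G_n(\sV)
\qquad\text{and}\qquad\rho(\bC)\le\frac n\gamma A_n .
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold on an event of probability one.
\begin{enumerate}
\item[(a)] If $\gamma_n=o(n)$, then $\liminf_nL_{n,\gamma_n}\ge G_k$.
\item[(b)] Suppose that, along some subsequence and for some $\alpha>0$, the partitions $\sV_n$ are $\alpha n$-balanced and $\liminf\bar G_n(\sV_n)\ge G_k$. Then case (i) holds, and $\dH(\bar m_n(\sV_n),\sC_k(X))\to0$ along this subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a maximizing sequence $\cC_m$ whose regions all have positive probability. For each $m$, the Voronoi partition of $\cC_m$ is eventually $\gamma_n$-balanced, and then $L_{n,\gamma_n}\ge\bar\mu_nf_{\cC_m}\to G(\cC_m)$. For (b), the sets $\bar m_n(\sV_n)$ are bounded by \eqref{eq:radius}, so they are maximizing by \eqref{eq:sandwich} and \eqref{eq:ulln}.
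\end{proof}

\section{Population-level dichotomy}\label{sec:population}

In this section we determine when a maximizing sequence can be unbounded. The value of one distant center is measured by
\[
H(b):=G(\{0,b\})=\E\big[(\ell_b(X))_+\big]\qquad\text{and}\qquad T:=\limsup_{\|b\|\to\infty}H(b).
\]
Since $\ell_b(x)\le2\|b\|(\|x\|-\|b\|/2)$, we have
\begin{equation}\label{eq:Hbound}
H(b)\le2\|b\|\int_{\|b\|/2}^\infty\Pp(\|X\|>t)\,dt,\qquad\text{and so}\qquad T\le4\limsup_{t\to\infty}t^2\,\Pp(\|X\|>t).
\end{equation}

\begin{lemma}\label{lem:escape}
Suppose that $G_k<\infty$.
\begin{enumerate}
\item[(a)] We have $G_j\ge G_{j-1}+T$ for $2\le j\le k$.
\item[(b)] If $b_m\in\cC_m\in\sC_k$ and $\|b_m\|\to\infty$, then $\limsup_mG(\cC_m)\le G_{k-1}+\limsup_mH(b_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA_m,\cB_m\in\sC_k$ satisfy $\rho(\cA_m)\le R$ and $\min_{b\in\cB_m}\|b\|\to\infty$. We claim that
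\begin{equation}\label{eq:split}
G(\cA_m\cup\cB_m)=G(\cA_m)+\mu\big((f_{\cB_m})_+\big)+o(1).
\end{equation}
The difference of the integrands is $(f_{\cB_m}-f_{\cA_m})_+-(f_{\cB_m})_+$. It is eventually zero at each $x$, and its absolute value is at most $|f_{\cA_m}(x)|\le R^2+2R\|x\|$. So \eqref{eq:split} follows by dominated convergence. Taking a fixed $\cA\in\sC_{j-1}$ and $\cB_m=\{b_m\}$ with $H(b_m)\to T$ proves (a).

For (b), pass to a subsequence realizing the upper limit along which $\cC_m=\cA_m\sqcup\cB_m$. Here the points of $\cA_m$ stay bounded, the points of $\cB_m$ diverge, and $\#\cB_m=j\ge1$ is constant. If $\cA_m$ is empty infinitely often, then along those indices $G(\cC_m)\le kG_2-\mu((f_{\cC_m})_-)\to-\infty$ by Fatou's lemma. Otherwise \eqref{eq:split} and $\mu((f_{\cB_m})_+)\le\sum_{b\in\cB_m}H(b)$ give
\[
\limsup_mG(\cC_m)\le G_{k-j}+(j-1)T+\limsup_mH(b_m),
\]
and $G_{k-j}+(j-1)T\le G_{k-1}$ by (a).
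\end{proof}

\begin{definition}
A law with $G_k<\infty$ is \emph{subcritical} if $G_k>G_{k-1}+T$, and \emph{critical} if $G_k=G_{k-1}+T$.
\end{definition}

\begin{proposition}\label{prop:subcritical}
A law with $G_k<\infty$ is subcritical if and only if every maximizing sequence is bounded. In that case $\sC_k(X)$ is non-empty and bounded, and $\dH(\cC_m,\sC_k(X))\to0$ for every maximizing sequence. Every law with $t^2\,\Pp(\|X\|>t)\to0$ and $\#\supp(X)\ge k$ is subcritical.
\end{proposition}

\begin{proof}
For a subcritical law, maximizing sequences are bounded by Lemma~\ref{lem:escape}(b), and the second assertion follows by compactness. For a critical law, choose $\cA_m\in\sC_{k-1}$ with $G(\cA_m)\ge G_{k-1}-1/m$. By \eqref{eq:split} there is $b_m$ with $\|b_m\|\ge m$ and $G(\cA_m\cup\{b_m\})\ge G_k-2/m$. This gives an unbounded maximizing sequence.

In the last assertion, $G_k<\infty$ and $T=0$ by \eqref{eq:weakL2} and \eqref{eq:Hbound}. The supremum $G_1$ is attained. If $G_{j-1}$ is attained and $j\le k$, then adding a point of the support gives $G_j>G_{j-1}$. So the law is subcritical for $j$ centers, and $G_j$ is attained. Induction completes the proof.
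\end{proof}

Thus subcritical laws are in case (i), and laws in case (ii) are critical. We need an example of each kind with Pareto tails, for every $k$.

\begin{example}\label{ex:mixture}
The law $(1-\eta)\,\mathrm{Unif}[0,1]+\eta\,\Par$ is subcritical for all sufficiently small $\eta>0$.
\end{example}

\begin{proof}
Let $u_j$ and $z_j$ be the optimal gains with $j$ centers for the two components. They are finite, and $u_k>u_{k-1}$. We have $G_{k-1}+T\le(1-\eta)u_{k-1}+\eta z_{k-1}+4\eta$. Using an optimal set for the uniform law gives $\liminf_{\eta\to0}G_k\ge u_k$.
\end{proof}

The next laws are taken from \cite{BJZ}, where the case $k=2$ is computed explicitly.

\begin{example}\label{ex:pareto}
Let $\Pp(X>t)=pt^{-2}$ and $\Pp(X<-t)=(1-p)t^{-2}$ for $t\ge1$. Then $H(b)=4p$ and $H(-b)=4(1-p)$ for $b\ge2$. If $p=1/2$ and $k=2$, the law is subcritical. If $0<p<1/4$, it is in case (ii) for every $k\ge2$.
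\end{example}

\begin{proof}
For $b>0$ we have $H(\pm b)=2b\int_{b/2}^\infty\Pp(\pm X>t)\,dt$. This gives the stated values, and shows that they are upper bounds for all $b>0$. If $p=1/2$, then $G_1+T=2<4=G(\{-2,2\})$.

Let $p<1/4$. Then $G_k\ge G_1+T\ge4(1-2p)^2+4(1-p)>4$. Suppose that $\cC$ is optimal and that its two smallest points satisfy $c_1<c_2<0$. The region of $c_1$ is a half-line ending at $-s:=(c_1+c_2)/2$, with conditional mean $-2\max(s,1)$. Hence $c_1\le-2s=c_1+c_2$, which is false. So $\cC$ has at most one negative point and, likewise, at most one positive point. But then $G(\cC)\le\sum_{c\in\cC}H(c)\le4(1-p)+4p=4$, a contradiction.
\end{proof}

\section{Empirical-level convergence of excess distortion}\label{sec:distortion}

We start with the negative side, which shows where the scale $\sqrt{n\gamma_n}$ comes from. Put $M_n:=\max_{i\le n}\|X_i\|$.

\begin{lemma}\label{lem:outlier}
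Let $1\le\gamma\le n/2$ be an integer. If $X_1,\ldots,X_n$ are distinct, or if $\gamma=1$, then
\[
\sqrt{L_{n,\gamma}}\ge\frac{M_n}{\sqrt{n\gamma}}-2A_n\sqrt{\frac\gamma n}.
\]
\end{lemma}

\begin{proof}
For $\gamma=1$, use $L_{n,1}\ge\bar\mu_nf_{\{0,X_i\}}\ge\|X_i\|^2/n$. Otherwise, let $e$ be a unit vector for which the numbers $\langle e,X_i\rangle$ are distinct; such vectors are dense in the sphere. A hyperplane separates the $\gamma$ samples with the largest projections from the rest, and this gives a $\gamma$-balanced Voronoi partition. Each of these $\gamma$ projections is at least the average of the other $n-\gamma$, which is at least $-2A_n$. Hence the sum $S$ of these $\gamma$ samples satisfies $\|S\|\ge\max_i\langle e,X_i\rangle-2\gamma A_n$. Now use $L_{n,\gamma}\ge\|S\|^2/(n\gamma)$ and take the supremum over $e$.
\end{proof}

\begin{proposition}\label{prop:necessity}
Let $\gamma_n=o(n)$ be nondecreasing, and suppose that $X$ has no atoms or that $\gamma_n\equiv1$. If \eqref{S} fails, then $\limsup_nL_{n,\gamma_n}=\infty$ almost surely. If \eqref{W} fails, then $\limsup_n\Pp(L_{n,\gamma_n}>K)>0$ for every $K$. Both statements also hold with $\min\{\rho(\bC):\bC\in\bsC_{n,k,\gamma_n}\}$ in place of $L_{n,\gamma_n}$.
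\end{proposition}

\begin{proof}
Let $K$ be a positive integer. For $n\ge K$ and $m=\lfloor n/K\rfloor$ we have $Km\gamma_m\le n\gamma_n$. If \eqref{S} fails, it follows that $\sum_m\Pp(\|X_m\|^2>Km\gamma_m)=\infty$ for every $K$. By the second Borel--Cantelli lemma, $\limsup_mM_m^2/(m\gamma_m)=\infty$ almost surely. If \eqref{W} fails, then $\Pp(\|X\|^2>n\gamma_n)\ge\eta/n$ for some $\eta>0$ and infinitely many $n$. Along these $n$,
\[
\Pp(M_m^2>Km\gamma_m)\ge1-e^{-\eta m/n}\to1-e^{-\eta/K}>0 .
\]
In both cases we conclude by Lemma~\ref{lem:outlier}, since $A_n\sqrt{\gamma_n/n}\to0$ almost surely. The last assertion follows from \eqref{eq:radius}.
\end{proof}

The positive results say that one large sample is the only obstruction. Let $\mathcal G$ be the class of functions
\[
g(x)=\max\{0,\langle w_1,x\rangle-a_1,\ldots,\langle w_k,x\rangle-a_k\},\qquad\|w_j\|\le1,\quad a_j\ge0 .
\]
For $0<\eps\le1$ and $u>0$ define
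\[
\Xi_N(\eps):=\max_{n\le N}\,\sup_{g\in\mathcal G}\,\sum_{i=1}^n\big(g(X_i)-(1+\eps)\mu g\big),\qquad\psi(u):=\E\min\Big\{1,\frac{\|X\|^3}{u^3}\Big\}.
\]
Note that $\Xi_N(\eps)$ is non-negative and nondecreasing in $N$. The following inequality is proved in Appendix~\ref{app:distortion}. Its important feature is that no logarithm of $N$ appears.

\begin{lemma}\label{lem:maximal}
There is a constant $C=C(k,d)$ such that, for all $N\ge1$, $u>0$, and $0<\eps\le1$,
\[
\Pp(\Xi_N(\eps)>u)\le C\eps^{-4}N\psi(u).
\]
\end{lemma}

The next lemma connects $\Xi_n$ with clustering.

\begin{lemma}\label{lem:ratio}
For every $\gamma$-balanced Voronoi partition $\sV$ and every $0<\eps\le1$,
\begin{equation}\label{eq:ratio}
(1+\eps)\,\frac{1+G(\bar m_n(\sV))}{1+\bar G_n(\sV)}\ge1-\eps(1+\|\E X\|)-\|\bar X_n-\E X\|-\frac{2\,\Xi_n(\eps)}{\sqrt{n\gamma}} .
\end{equation}
Consequently, if $\gamma_n=o(n)$ and $\Xi_n(\eps)/\sqrt{n\gamma_n}\to0$ almost surely for each $\eps$, then $\{\gamma_n\}$ is strongly distortion-consistent and $L_{n,\gamma_n}\to G_k$ almost surely. The same implication holds for convergence in probability.
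\end{lemma}

\begin{proof}
Write $L=\bar G_n(\sV)$ and $\bC=\bar m_n(\sV)$, and let $c_0$ be a point of $\bC$ of least norm. By \eqref{eq:radius}, $\|c_0\|\le\sqrt L$ and $\rho(\bC)\le\sqrt{nL/\gamma}$. Therefore the function
\[
h(x):=f_{\bC}(x)-\ell_{c_0}(x)=\max_{c\in\bC}\big\{2\langle c-c_0,x\rangle-(\|c\|^2-\|c_0\|^2)\big\}
\]
equals $4\sqrt{nL/\gamma}\;g$ for some $g\in\mathcal G$. Using \eqref{eq:sandwich} and $\mu h=G(\bC)-\mu\ell_{c_0}$, we get
\begin{align*}
L\le\bar\mu_nh+\bar\mu_n\ell_{c_0}
&\le(1+\eps)G(\bC)-\eps\,\mu\ell_{c_0}+(\bar\mu_n-\mu)\ell_{c_0}+\frac{4\sqrt L\;\Xi_n(\eps)}{\sqrt{n\gamma}}\\
&\le(1+\eps)G(\bC)+\eps L+2\sqrt L\Big(\eps\|\E X\|+\|\bar X_n-\E X\|+\frac{2\,\Xi_n(\eps)}{\sqrt{n\gamma}}\Big).
\end{align*}
Since $2\sqrt L\le1+L$, this implies \eqref{eq:ratio}.

Under the almost sure hypothesis, let $n\to\infty$ and then $\eps=1/m\to0$ in \eqref{eq:ratio}. We obtain
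\[
\liminf_{n\to\infty}\ \min_{\bC\in\bsC_{n,k,\gamma_n}}\frac{1+G(\bC)}{1+L_{n,\gamma_n}}\ge1\qquad\text{almost surely}.
\]
We also have $G(\bC)\le G_k$, and $\liminf_nL_{n,\gamma_n}\ge G_k$ by Lemma~\ref{lem:basic}(a). So both $\min_{\bC}G(\bC)$ and $L_{n,\gamma_n}$ tend to $G_k$, whether or not $G_k$ is finite. If the hypothesis holds in probability, then every subsequence has a further subsequence along which it holds almost surely for all $\eps=1/m$. The same argument applies along that subsequence.
\end{proof}

We can now prove the main result. It covers cases (i), (ii), and (iii) at once.

\begin{theorem}\label{thm:main}
Let $\E\|X\|<\infty$, and let $\gamma_n=o(n)$ be nondecreasing. If \eqref{S} holds, then
\[
\max_{\bC\in\bsC_{n,k,\gamma_n}}D_X(\bC)\to\inf_{\cC\in\sC_k}D_X(\cC)\qquad\text{and}\qquad L_{n,\gamma_n}\to G_k
\]
almost surely. If \eqref{W} holds, then both limits hold in probability.
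\end{theorem}

\begin{proof}
Put $\beta_j:=\sqrt{2^j\gamma_{2^j}}$ and $q_j:=2^j\,\Pp(\|X\|>\beta_j)$. Under \eqref{S} we have $\sum_jq_j<\infty$ by Cauchy condensation, and under \eqref{W} we have $q_j\to0$. Monotonicity gives $\beta_i/\beta_j\le2^{-(j-i)/2}$ for $i\le j$. Splitting the range of $\|X\|$ at $\beta_0,\ldots,\beta_j$, we find
\begin{align*}
2^j\psi(\beta_j)&\le2^j\Big(\frac{\beta_0}{\beta_j}\Big)^3+2^j\sum_{i=1}^j\Big(\frac{\beta_i}{\beta_j}\Big)^3\Pp(\|X\|>\beta_{i-1})+q_j\\
&\le2^{-j/2}+2\sum_{i=1}^j2^{-(j-i)/2}q_{i-1}+q_j .
\end{align*}
Hence $2^j\psi(\beta_j)$ is summable under \eqref{S} and tends to zero under \eqref{W}. For $0<\delta\le1$ we have $\psi(\delta u)\le\delta^{-3}\psi(u)$, so Lemma~\ref{lem:maximal} gives
\[
\Pp\Big(\max_{2^j\le n<2^{j+1}}\frac{\Xi_n(\eps)}{\sqrt{n\gamma_n}}>\delta\Big)\le\Pp\big(\Xi_{2^{j+1}}(\eps)>\delta\beta_j\big)\le2C\eps^{-4}\delta^{-3}\,2^j\psi(\beta_j).
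\]
The result follows from the Borel--Cantelli lemma and Lemma~\ref{lem:ratio}.
\end{proof}

Combined with Proposition~\ref{prop:necessity}, this shows that \eqref{S} and \eqref{W} are the exact conditions for $L_{n,\gamma_n}\to G_k$, for every law without atoms in case (i) or (ii). Next we identify the constraints that work for all laws simultaneously. No monotonicity is assumed here, and we write
\[
\Gamma_j:=\min\{\gamma_n:2^j\le n<2^{j+1}\}.
\]
For nondecreasing sequences, $\sum_j1/\Gamma_j<\infty$ is equivalent to $\sum_n1/(n\gamma_n)<\infty$.

\begin{theorem}\label{thm:universal}
Fix $k\ge2$, $d\ge1$, and one of the following classes: the subcritical laws, the laws in case (i), or the laws in case (ii). A sequence $\{\gamma_n\}$ is
\begin{enumerate}
\item[(a)] weakly distortion-consistent for every law in the class if and only if $\gamma_n=o(n)$ and $\gamma_n\to\infty$;
\item[(b)] strongly distortion-consistent for every law in the class if and only if $\gamma_n=o(n)$ and $\sum_j1/\Gamma_j<\infty$.
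\end{enumerate}
\end{theorem}

\begin{proof}
We prove sufficiency here and necessity in Appendix~\ref{app:distortion}. By \eqref{eq:weakL2},
\begin{equation}\label{eq:psi}
\psi(u)=\frac3{u^3}\int_0^ut^2\,\Pp(\|X\|>t)\,dt\le\frac{3r}{u^2}.
\end{equation}
So Lemma~\ref{lem:maximal} gives, for every $\delta>0$,
\[
\Pp\Big(\max_{2^j\le n<2^{j+1}}\frac{\Xi_n(\eps)}{\sqrt{n\gamma_n}}>\delta\Big)\le\Pp\Big(\Xi_{2^{j+1}}(\eps)>\delta\sqrt{2^j\Gamma_j}\Big)\le\frac{6Cr}{\eps^4\delta^2\,\Gamma_j}.
\]
This tends to zero in (a) and is summable in (b). Now apply Lemma~\ref{lem:ratio}.
\end{proof}

\section{Empirical-level convergence of cluster centers}\label{sec:centers}

For subcritical laws, the preceding sections combine into an exact criterion.

\begin{theorem}\label{thm:criterion}
Let $X$ be subcritical, and let $\gamma_n=o(n)$ be nondecreasing. Consider the statements
\begin{enumerate}
\item[(a)] condition \eqref{S} holds;
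\item[(b)] $\{\gamma_n\}$ is strongly distortion-consistent;
\item[(c)] $\{\gamma_n\}$ is strongly center-consistent.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $X$ has no atoms or $\gamma_n\equiv1$, then all three are equivalent. The same is true for \eqref{W} and weak consistency.
\end{theorem}

\begin{proof}
The first implication is Theorem~\ref{thm:main}. By Proposition~\ref{prop:subcritical}, for each $\eps>0$ there is $\kappa>0$ such that $G(\cC)\ge G_k-\kappa$ implies $\dH(\cC,\sC_k(X))\le\eps$. This gives the second implication. Since $\sC_k(X)$ is bounded, Proposition~\ref{prop:necessity} shows that (c) fails whenever (a) fails.
\end{proof}

\begin{corollary}\label{cor:pollard}
Let $k\ge2$, and suppose that $\sC_k(X)$ is non-empty and bounded (for instance, that the population centers are unique). Then ordinary $k$-means clustering is strongly center-consistent if and only if $\E\|X\|^2<\infty$. It is weakly center-consistent if and only if $t^2\,\Pp(\|X\|>t)\to0$ as $t\to\infty$.
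\end{corollary}

\begin{proof}
The two conditions are \eqref{S} and \eqref{W} for $\gamma_n\equiv1$, so they are necessary by Proposition~\ref{prop:necessity}. Boundedness of $\sC_k(X)$ forces $\#\supp(X)\ge k$, since otherwise the support together with any extra point would be optimal. Either condition then makes $X$ subcritical by Proposition~\ref{prop:subcritical}, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The next two examples show that the hypotheses in these converses are needed. The first rests on a property of Student's $t_2$ law that is closely related to its characterization in \cite{NBA}.

\begin{example}\label{ex:t2}
Let $d=1$ and $k=2$, and let $X$ have density $(2+x^2)^{-3/2}$. Then $\E X^2=\infty$ and $\sC_2(X)=\{\{a,b\}:ab=-2\}$, and ordinary $2$-means clustering is strongly center-consistent.
\end{example}

\begin{proof}
Let $\sigma:=\sqrt{2+s^2}$ for $s\in\R$. We have $\E X=0$, $\Pp(X>s)=\frac12(1-s/\sigma)$, and $\E[X\one\{X>s\}]=1/\sigma$. The two half-lines meeting at $s$ therefore have conditional means $s\pm\sigma$. The probability-weighted sum of the squares of these means equals $2$, whatever the value of $s$. By \eqref{eq:pyth}, $G_2=2$ and the optimal sets are exactly the pairs $\{s-\sigma,s+\sigma\}$, that is, the pairs with product $-2$.

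Almost surely, the sample averages of $\one\{x>s\}$ and $x\one\{x>s\}$ converge uniformly in $s$, by the Glivenko--Cantelli argument. Let $a_n<b_n$ be empirical centers, obtained by splitting the sample at $s_n$. Along a subsequence on which $s_n$ converges in $\R$, they converge to an optimal pair. Along a subsequence on which $s_n\to\infty$, we have $b_n\to\infty$ and $a_n\to\E X=0$, so $\dH(\{a_n,b_n\},\{-2/b_n,b_n\})\to0$. The case $s_n\to-\infty$ is symmetric.
\end{proof}

The second example, proved in Appendix~\ref{app:centers}, uses the fact that a Voronoi partition cannot separate equal samples.

\begin{example}\label{ex:atoms}
Let $d=1$, $k=2$, and $\gamma_n=\min(n,2)$. Let $X$ equal $t_j:=2^{2^j}$ with probability $p_j:=1/(jt_j^2)$ for $j\ge1$, and $0$ otherwise. Then $X$ is subcritical and \eqref{S} fails, but $\{\gamma_n\}$ is strongly center-consistent.
\end{example}

\begin{remark}
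One can also optimize over all partitions of $\{1,\ldots,n\}$ into at most $k$ blocks of size at least $\gamma$, whether or not they are Voronoi. Our theorems hold for this procedure with the same proofs, because the upper bound in \eqref{eq:sandwich} and the bounds \eqref{eq:radius} and \eqref{eq:ratio} hold for any such partition. Ties can then be split in Lemma~\ref{lem:outlier}, so the equivalence in Theorem~\ref{thm:criterion} needs no assumption on atoms.
\end{remark}

We turn to case (i) in general, where the law may be critical. A distant center can then be so nearly optimal that sampling noise favors it, even when its cluster is very large. The following negative result is proved in Appendix~\ref{app:centers}. In particular, it shows that subcriticality cannot be replaced by uniqueness of the population centers in Theorem~\ref{thm:criterion}.

\begin{theorem}\label{thm:impossible}
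For every $k\ge2$, $d\ge1$, and deterministic sequence $\{\gamma_n\}$, there is a law with $\#\sC_k(X)=1$ for which $\{\gamma_n\}$ is not weakly center-consistent.
\end{theorem}

For a fixed law, on the other hand, a linear constraint is never necessary. In case (i), let $\alpha_0(X)$ be the supremum over $\cC\in\sC_k(X)$ of the smallest probability of a region of $\cC$. It is positive, since centers with null regions can be deleted. The first assertion below is the theorem of \cite[Section 4]{BJZ}, without the assumption of a density.

\begin{proposition}\label{prop:each}
In case (i), the sequence $\lceil\alpha n\rceil$ is strongly center-consistent for every $0<\alpha<\alpha_0(X)$. So is some sequence $\gamma_n=o(n)$ depending on the law of $X$.
\end{proposition}

\begin{proof}
Choose $\cC^*\in\sC_k(X)$ whose regions have probability greater than $\alpha$. Almost surely its Voronoi partition is eventually $\lceil\alpha n\rceil$-balanced, so
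\begin{equation}\label{eq:linear}
L_{n,\lceil\alpha n\rceil}\ge\bar\mu_nf_{\cC^*}\qquad\text{for all large }n .
\end{equation}
The right side tends to $G_k$, and Lemma~\ref{lem:basic}(b) gives the first assertion. For integers $m>1/\alpha_0(X)$ we can therefore choose increasing $N_m$ such that, with probability at least $1-2^{-m}$, every element of $\bsC_{n,k,\lceil n/m\rceil}$ is within $1/m$ of $\sC_k(X)$ for all $n\ge N_m$. Put $\gamma_n=\lceil n/m\rceil$ for $N_m\le n<N_{m+1}$, and apply the Borel--Cantelli lemma.
\end{proof}

Our last result lets the data choose the constraint. The rule imposes the strongest constraint that costs almost nothing: for $n\ge2$, put
\[
\hat\gamma_n:=\max\Big\{\gamma\in\{1,\ldots,n\}:\ L_{n,\gamma}\ge L_{n,\lceil\sqrt n\rceil}-\frac1{\log n}\Big\}.
\]

\begin{theorem}\label{thm:adaptive}
For every law in case (i), the sequence $\{\hat\gamma_n\}$ is strongly center-consistent, and almost surely $\liminf_n\hat\gamma_n/n\ge\alpha_0(X)$. In cases (ii) and (iii), $\hat\gamma_n/n\to0$ almost surely. In cases (i) and (ii), $\{\hat\gamma_n\}$ is strongly distortion-consistent.
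\end{theorem}

\begin{proof}
All statements below hold almost surely. We have $\hat\gamma_n\ge\lceil\sqrt n\rceil$, and Lemma~\ref{lem:basic}(a) gives
\begin{equation}\label{eq:adaptlow}
\liminf_nL_{n,\hat\gamma_n}\ge G_k .
\end{equation}
If $\limsup_n\hat\gamma_n/n>0$, then Lemma~\ref{lem:basic}(b) shows that case (i) holds. This proves the second assertion.

Now assume that $G_k<\infty$, so that $\E\|X\|^{3/2}<\infty$. By Lemma~\ref{lem:maximal} and \eqref{eq:psi},
\[
\Pp\big(\Xi_{2^{j+1}}(2^{-j/20})>2^{7j/10}\big)\le6Cr\,2^{-j/5},
\]
which is summable. For $2^j\le n<2^{j+1}$, apply \eqref{eq:ratio} with $\eps=2^{-j/20}$ and use $\|\bar X_n-\E X\|=o(n^{-1/3})$. Uniformly over $\lceil\sqrt n\rceil$-balanced partitions $\sV$, we get
\[
1+G(\bar m_n(\sV))\ge\big(1-O(n^{-1/20})\big)\big(1+\bar G_n(\sV)\big).
\]
Together with \eqref{eq:adaptlow}, this proves distortion-consistency. It also gives $L_{n,\lceil\sqrt n\rceil}\le G_k+O(n^{-1/20})$.

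In case (i), let $0<\alpha<\alpha_0(X)$. By \eqref{eq:linear} and the Marcinkiewicz--Zygmund law, $L_{n,\lceil\alpha n\rceil}\ge G_k-o(n^{-1/3})$. Both error terms are $o(1/\log n)$, so $\hat\gamma_n\ge\alpha n$ for all large $n$. Center-consistency now follows from \eqref{eq:adaptlow} and Lemma~\ref{lem:basic}(b).
\end{proof}

\appendix

\section{Additional proofs}

\subsection{From Section~\ref{sec:distortion}}\label{app:distortion}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
By continuity we may restrict $\mathcal G$ to rational parameters, so all suprema below are countable. For $t>0$ put
\[
W(t):=\max_{n\le N}\,\sup_{g\in\mathcal G}\,\sum_{i=1}^n\big(\one\{g(X_i)>t\}-(1+\eps)\Pp(g(X)>t)\big).
\]
Since $0\in\mathcal G$ and $0\le g(x)\le\|x\|$, we have $W(t)\ge0$, and $W(t)=0$ for $t\ge M_N$. Writing $g=\int_0^\infty\one\{g>t\}\,dt$ gives
\begin{equation}\label{eq:layer}
\Xi_N(\eps)\le\int_0^{M_N}W(t)\,dt .
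\end{equation}
The main step is to show that, for a constant $C_1=C_1(k,d)$,
\begin{equation}\label{eq:fourth}
\E W(t)^4\le C_1\eps^{-4}N\,\Pp(\|X\|>t).
\end{equation}

Fix $t$, let $X_1',\ldots,X_N'$ be an independent sample, and put
\[
W':=\max_{n\le N}\,\sup_{g\in\mathcal G}\,\sum_{i=1}^n\big(\one\{g(X_i)>t\}-(1+\eps)\one\{g(X_i')>t\}\big).
\]
Then $0\le W(t)\le\E[W'\mid X_1,\ldots,X_N]$, so $\E W(t)^4\le\E(W')^4$. The law of $W'$ is unchanged if each pair $(X_i,X_i')$ is swapped independently with probability $1/2$. We condition on the $2N$ points, and write $\Pp_\sigma$ and $\E_\sigma$ for probability and expectation over the swaps.

Let $K$ be the number of the $2N$ points with norm greater than $t$. A set $\{g>t\}$ contains none of the other points, and it is a union of at most $k$ open half-spaces. Half-spaces have VC dimension $d+1$. By Sauer's lemma, the sets $\{g>t\}$ therefore pick out at most $(1+K)^v$ subsets of the $2N$ points, where $v:=k(d+1)$.

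Fix one such subset. Under $\Pp_\sigma$ the summands in $W'$ are independent. Each is identically $0$, identically $-\eps$, or uniform on $\{1,-(1+\eps)\}$. With $\theta:=\eps/3$ we have
\[
\tfrac12\big(e^\theta+e^{-(1+\eps)\theta}\big)=e^{-\eps\theta/2}\cosh\big((1+\tfrac\eps2)\theta\big)\le\exp\Big(-\frac{\eps^2}6+\frac{\eps^2}8\Big)\le1 .
\]
So the exponential of $\theta$ times the partial sums is a non-negative supermartingale started at $1$. Its maximal inequality and a union bound give
\[
\Pp_\sigma(W'>x)\le(1+K)^ve^{-\theta x}\qquad(x\ge0).
\]
Thus $\theta W'$ is stochastically dominated by $v\log(1+K)$ plus a standard exponential variable. Also $W'=0$ when $K=0$. Hence
\[
\E_\sigma(W')^4\le8\theta^{-4}\big(v^4\log^4(1+K)+24\big)\one\{K\ge1\}\le\tfrac12C_1\eps^{-4}K
\]
for a suitable $C_1$. Since $\E K=2N\,\Pp(\|X\|>t)$, this proves \eqref{eq:fourth}.

For $0<t\le u$ we have $\Pp(\|X\|>t)\le(u/t)^3\psi(u)$. Minkowski's integral inequality and \eqref{eq:fourth} give
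\[
\Big\|\int_0^uW(t)\,dt\Big\|_{L^4}\le\big(C_1\eps^{-4}N\psi(u)\big)^{1/4}\int_0^u\Big(\frac ut\Big)^{3/4}dt=4u\big(C_1\eps^{-4}N\psi(u)\big)^{1/4}.
\]
By \eqref{eq:layer} and Markov's inequality,
\[
\Pp(\Xi_N(\eps)>u)\le\Pp(M_N>u)+\Pp\Big(\int_0^uW(t)\,dt>u\Big)\le\big(1+256\,C_1\eps^{-4}\big)N\psi(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:universal}]
Subcritical laws are in case (i). So it suffices to give, whenever one of the conditions fails, a subcritical counterexample and a counterexample in case (ii).

\emph{Step 1: sequences that are not $o(n)$.} Suppose that $\gamma_n\ge\alpha n$ along a subsequence, with $\alpha>0$. By \eqref{eq:radius}, the empirical centers along it almost surely lie eventually in the ball of radius $R:=(1+\E\|X\|)/\alpha$. If no optimal set lies in this ball, then the maximum of $G$ over $\{\rho\le R\}$ is less than $G_k$, and weak consistency fails. This applies to Example~\ref{ex:pareto} with $p=1/5$. It also applies to any law with $\E\|X\|\le1$ that is supported on exactly $k$ points, one of which has norm greater than $2/\alpha$. Such a law is subcritical, and its only optimal set is its support. From now on we assume that $\gamma_n=o(n)$.

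\emph{Step 2: large samples occur.} Let $X$ be real-valued without atoms, with $\Pp(X>t)=at^{-2}$ for $t\ge1$ and some $a>0$. For $K\ge1$ put
\[
E_n:=\Big\{\max_{i\le n}X_i>K\sqrt{n\gamma_n}\Big\}.
\]
We have $\Pp(E_n)\ge1-\exp(-a/(K^2\gamma_n))$. So if $\gamma_n\not\to\infty$, then $\limsup_n\Pp(E_n)>0$. Next, let $n_j\in[2^j,2^{j+1})$ satisfy $\gamma_{n_j}=\Gamma_j$. The events
\[
\Big\{\max_{2^{j-1}<i\le2^j}X_i>K\sqrt{n_j\Gamma_j}\Big\}\subseteq E_{n_j}\qquad(j\ge1)
\]
are independent and have probability at least $1-\exp(-a/(4K^2\Gamma_j))$. So if $\sum_j1/\Gamma_j=\infty$, then almost surely $E_n$ occurs infinitely often. Finally, Lemma~\ref{lem:outlier} shows that almost surely, for all large $n$,
\begin{equation}\label{eq:En}
L_{n,\gamma_n}\ge(K-1)^2\qquad\text{on }E_n .
\end{equation}

\emph{Step 3: a subcritical counterexample.} Take the law of Example~\ref{ex:mixture}. By Proposition~\ref{prop:subcritical}, there are $B,\kappa>0$ such that $G(\cC)\le G_k-\kappa$ whenever $\cC\in\sC_k$ and $\rho(\cC)\ge B$. Let $K=B+1$. By \eqref{eq:En} and \eqref{eq:radius}, for all large $n$, every $\bC\in\bsC_{n,k,\gamma_n}$ has $G(\bC)\le G_k-\kappa$ on $E_n$. Step 2 now rules out weak consistency if $\gamma_n\not\to\infty$, and strong consistency if $\sum_j1/\Gamma_j=\infty$.

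\emph{Step 4: a counterexample in case (ii).} Take Example~\ref{ex:pareto} with $p=1/5$. As in \cite[Section 5]{BJZ}, the idea is to draw a center into the lighter tail. By Lemma~\ref{lem:escape}, sets with a center tending to $+\infty$ have gain at most $G_{k-1}+4p+o(1)\le G_k-4(1-2p)+o(1)$. So there are $B,\kappa>0$ such that $G(\cC)\le G_k-\kappa$ for every $\cC\subseteq\R$ in $\sC_k$ with $\max\cC\ge B$.

Write $X_i=\xi_iZ_i-(1-\xi_i)Z_i'$, where $\xi_i$ is Bernoulli with parameter $p$, the variables $Z_i,Z_i'$ are $\Par$, and all are independent. The process $t\mapsto t^2\,\#\{i\le n:Z_i'>t\}/n$, for $t\ge1$, is a non-negative martingale with mean one. Hence the event $F_n$ that it never exceeds $2$ has probability at least $1/2$. On $F_n$, the $i$th largest of $Z_1',\ldots,Z_n'$ is at most $\sqrt{2n/i}$, so any $m$ of them have sum at most $2\sqrt{2nm}$. A cluster with negative mean therefore contributes at most $8$ to the empirical gain. It follows that, on $F_n$,
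\[
L_{n,\gamma_n}\le8k+(\max\bC)_+^2\qquad\text{for all }\bC\in\bsC_{n,k,\gamma_n}.
\]
Let $K=1+\sqrt{8k+B^2}$. By \eqref{eq:En}, for all large $n$, every such $\bC$ has $G(\bC)\le G_k-\kappa$ on $E_n\cap F_n$.

The family $\{E_n\}$ is independent of the family $\{F_n\}$. If $\gamma_n\not\to\infty$, then $\limsup_n\Pp(E_n\cap F_n)>0$, and weak consistency fails. If $\sum_j1/\Gamma_j=\infty$, condition on the first $n\ge m$ at which $E_n$ occurs. This gives $\Pp(\bigcup_{n\ge m}E_n\cap F_n)\ge1/2$ for every $m$. So $E_n\cap F_n$ occurs infinitely often with probability at least $1/2$, and strong consistency fails.
\end{proof}

\subsection{From Section~\ref{sec:centers}}\label{app:centers}

\begin{proof}[Proof of Example~\ref{ex:atoms}]
We have $\E X^2=\sum_j1/j=\infty$ and $t^2\,\Pp(X>t)\to0$. So \eqref{S} fails and $X$ is subcritical. Let $N_j(n):=\#\{i\le n:X_i=t_j\}$. We claim that almost surely, for all large $j$,
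\begin{enumerate}
\item[(1)] $N_j(n)\le j^2np_j$ for all $n$;
\item[(2)] $\frac12np_j\le N_j(n)\le\frac32np_j$ for all $n\ge j^2/p_j$;
\item[(3)] $N_j(n)\le j^{2/3}np_j$ whenever $N_j(n)\ge2$.
\end{enumerate}
By Doob's inequality for the reverse martingale $N_j(n)/(np_j)$, statements (1) and (2) fail with probability at most $j^{-2}$ and $4j^{-2}$. Statement (3) fails with probability at most
\[
\sum_{m\ge2}\Pp\big(N_j(\lfloor mj^{-2/3}/p_j\rfloor)\ge m\big)\le\sum_{m\ge2}(ej^{-2/3})^m=O(j^{-4/3}).
\]
The claim follows from the Borel--Cantelli lemma.

Consider a $2$-balanced partition into two clusters, and let $t_j$ be the smallest sample in the upper cluster. Suppose that $j$ is large. If the upper cluster contains no other value, then by (3) it contributes $t_j^2N_j(n)/n\le j^{-1/3}$ to the empirical gain. If it contains $t_i$ with $i>j$, then (1) gives $n\ge t_i^2/i\ge j^2/p_j$. By (1) and (2), it then has at least $np_j/2$ points, with sum at most $\frac32np_jt_j+n\sum_{l>j}l/t_l\le2np_jt_j$. So it contributes at most $8/j$.

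The lower cluster contributes at most $\bar X_n^2$, which is also the gain of the trivial partition, and $\bar X_n^2\to G_1$. But $\liminf_nL_{n,2}\ge G_2>G_1$. So the optimal partitions eventually have two clusters, with $j$ bounded. Both clusters then have size of order $n$, and Lemma~\ref{lem:basic}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
If $\gamma_n$ is not $o(n)$, use the law on $k$ points from Step 1 of the proof of necessity in Theorem~\ref{thm:universal}. So assume that $\gamma_n=o(n)$. We discretize a multiple of the $t_2$ law, for which all splits are tied, and break the ties by amounts too small to detect.

\emph{Step 1: a family of laws for two centers.} Let $q_j:=2^{-j}$ for $j\ge0$, and let $J$ be an integer-valued variable with $\Pp(J\ge j)=q_j$. Given $\delta=(\delta_j)_{j\ge2}$, put $\delta_0=\delta_1=0$ and
\[
\phi_j:=(1-\delta_j)\sqrt{q_j(1-q_j)},\qquad y_j:=\frac{\phi_j-\phi_{j+1}}{q_j-q_{j+1}},\qquad Y:=y_J .
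\]
When $\delta=0$, the $y_j$ increase strictly, because $\sqrt{q(1-q)}$ is strictly concave. Each inequality $y_j<y_{j+1}$ involves only $\delta_j,\delta_{j+1},\delta_{j+2}$. So there are $\bar\delta_j\in(0,1)$ such that all these inequalities persist on $\Delta:=\prod_{j\ge2}[0,\bar\delta_j]$. For $\delta\in\Delta$ we have
\[
y_0=-1,\qquad y_1\ge2-\sqrt3>\tfrac14,\qquad|y_j|\le2^{1+j/2},\qquad\E[Y\one\{J\ge j\}]=\phi_j .
\]
In particular $\E Y=0$ and $\Pp(|Y|>t)\le4t^{-2}$.

Write $G^Y$ for the gain under the law of $Y$. A set in $\sC_2$ that does not split the support has $G^Y\le0$. By \eqref{eq:pyth}, a set that splits it into $\{J<j\}$ and $\{J\ge j\}$ has gain at most
\[
\frac{\phi_j^2}{1-q_j}+\frac{\phi_j^2}{q_j}=(1-\delta_j)^2,
\]
with equality exactly when its points are the two conditional means. For $j=1$ these means are $-1$ and $1$, and they do induce this split. So if $\delta_j>0$ for all $j\ge2$, then $\{-1,1\}$ is the only maximizer of $G^Y$ on $\sC_2$, and its gain is $1$.

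\emph{Step 2: passing to $k$ centers.} Let $M:=20\sqrt k$. Let $X$ equal each of $Y,-M,-2M,\ldots,-(k-2)M$ with probability $1/(k-1)$, and put $\cB:=\{-iM:1\le i\le k-2\}$. We claim that if $\delta_j>0$ for all $j\ge2$, then $\cC^*:=\cB\cup\{-1,1\}$ is the only optimal set. Suppose that $\cC\subseteq\R$ belongs to $\sC_k$ and $G(\cC)\ge G(\cC^*)$. Then
\begin{equation}\label{eq:compete}
G^Y(\cC)\ge1+\sum_{b\in\cB}\dist(b,\cC)^2 .
\end{equation}
By \eqref{eq:Hbound}, $\E[(f_\cC(Y))_+]\le16k$. Since $\Pp(Y=-1)=1/2$, we get $G^Y(\cC)\le16k-\frac12(\dist(-1,\cC)^2-1)$. Comparing with \eqref{eq:compete}, we see that each point of $\cB\cup\{-1\}$ has a center of $\cC$ within distance $6\sqrt k$. Choose one such center for each point. By the choice of $M$ these centers are distinct, and every $y\ge-1$ is closer to the one chosen for $-1$ than to the other $k-2$. Deleting those $k-2$ leaves a set $\cC'\in\sC_2$ with $G^Y(\cC')=G^Y(\cC)$. Step 1 and \eqref{eq:compete} give $\cC'=\{-1,1\}$ and $\cB\subseteq\cC$. Thus $\cC=\cC^*$.

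\emph{Step 3: an event that forces an error.} Construct the samples for all $\delta\in\Delta$ on one probability space, using the same mixture labels and the same copies of $J$. For $j\ge1$, let $\sV^j$ be the Voronoi partition of $\cB\cup\{-1,\,y_{j-1}+y_j+1\}$. It divides the support into the singletons of $\cB$, the set $\{y_i:i<j\}$, and the set $\{y_i:i\ge j\}$. Define
\[
E_{n,j}(\delta):=\big\{\sV^j\text{ is $\gamma_n$-balanced and }\bar G_n(\sV^j)>\bar G_n(\sV^1)\big\}.
\]
Any $\cC\subseteq\R$ in $\sC_k$ with $\dH(\cC,\cC^*)<1/4$ divides the support in the same way as $\sV^1$. By \eqref{eq:sandwich}, it satisfies $\bar\mu_nf_\cC\le\bar G_n(\sV^1)$. But on $E_{n,j}(\delta)$, every $\bC\in\bsC_{n,k,\gamma_n}$ satisfies $\bar\mu_nf_{\bC}\ge L_{n,\gamma_n}>\bar G_n(\sV^1)$. Therefore
\begin{equation}\label{eq:error}
\dH(\bC,\cC^*)\ge\tfrac14\quad\text{for all }\bC\in\bsC_{n,k,\gamma_n}\qquad\text{on }E_{n,j}(\delta).
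\end{equation}

\emph{Step 4: ties are decided by noise.} We claim that if $j\ge2$ and $\delta_j=0$, then $\Pp(E_{n,j}(\delta))\to1/2$. The partition $\sV^j$ is eventually balanced, since $\gamma_n=o(n)$. For $i\in\{1,j\}$ let $h_i(x):=\ell_m(x)$, where $m$ is the population mean of the region of $\sV^i$ that contains $x$. By the Marcinkiewicz--Zygmund law, each cluster mean is within $o(n^{-1/3})$ of its population value. So \eqref{eq:pyth} gives
\[
\bar G_n(\sV^j)-\bar G_n(\sV^1)=\bar\mu_n(h_j-h_1)+o(n^{-2/3})\qquad\text{almost surely}.
\]
The variable $\zeta:=h_j(X)-h_1(X)$ has mean zero because $\delta_j=\delta_1$. It is negative when $X=-1$, and $t^2\,\Pp(|\zeta|>t)$ is bounded. Whether its variance is finite or infinite, it follows that
\[
\frac{t^2\,\Pp(|\zeta|>t)}{\E[\zeta^2\one\{|\zeta|\le t\}]}\to0\qquad\text{as }t\to\infty .
\]
This is the classical criterion for the domain of attraction of the normal law \cite[Sections IX.8 and XVII.5]{Feller71}. It yields constants $a_n$ with $\liminf_na_n/\sqrt n>0$ such that $n\bar\mu_n(h_j-h_1)/a_n$ converges in law to a standard normal variable. The error term is negligible on this scale, which proves the claim.

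\emph{Step 5: choosing $\delta$.} Fix $n$ and $j$. Whether $\sV^j$ is balanced does not depend on $\delta$, and for each outcome the two empirical gains are continuous in $\delta$ for the product topology. By Fatou's lemma, $\delta\mapsto\Pp(E_{n,j}(\delta))$ is lower semicontinuous on $\Delta$.

Put $n_1=1$. Suppose that $j\ge2$ and that positive $\delta_2,\ldots,\delta_{j-1}$ have been chosen. By Step 4 there is $n_j>n_{j-1}$ with
\[
\Pp\big(E_{n_j,j}(\delta_2,\ldots,\delta_{j-1},0,0,\ldots)\big)>\tfrac13 .
\]
By lower semicontinuity, there is $\eta_j>0$ such that this inequality persists in $\Delta$ when the zeros are replaced by any numbers in $[0,\eta_j]$. Set $\delta_j:=\min\{\bar\delta_j,\eta_2,\ldots,\eta_j\}$. For the resulting $\delta$, Step 2 gives $\sC_k(X)=\{\cC^*\}$, and $\Pp(E_{n_j,j}(\delta))>1/3$ for all $j\ge2$. By \eqref{eq:error}, the centers do not converge to $\cC^*$ in probability.
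\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} G.~Biau, L.~Devroye, and G.~Lugosi. On the performance of clustering in Hilbert spaces. \emph{IEEE Trans. Inform. Theory}, 54:781--790, 2008.

\bibitem{BJZ} M.~Blanchard, A.~Q. Jaffe, and N.~Zhivotovskiy. Consistency and inconsistency in $k$-means clustering. arXiv:2507.06226, 2025.

\bibitem{CGM} C.~Cortes, S.~Greenberg, and M.~Mohri. Relative deviation learning bounds and generalization with unbounded loss functions. arXiv:1310.5796, 2013.

\bibitem{Trimmed} J.~A. Cuesta-Albertos, A.~Gordaliza, and C.~Matr\'an. Trimmed $k$-means: an attempt to robustify quantizers. \emph{Ann. Statist.}, 25(2):553--576, 1997.

\bibitem{Feller46} W.~Feller. A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.}, 68:257--262, 1946.

\bibitem{Feller71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

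\bibitem{GSC} N.~Goix, A.~Sabourin, and S.~Cl\'emen\c{c}on. Learning the dependence structure of rare events: a non-asymptotic study. arXiv:1505.06298, 2015.

\bibitem{Jaffe} A.~Q. Jaffe. Asymptotic theory of geometric and adaptive $k$-means clustering. \emph{Ann. Statist.}, 53(4):1559--1586, 2025.

\bibitem{KKZ} Y.~Klochkov, A.~Kroshnin, and N.~Zhivotovskiy. Robust $k$-means clustering for distributions with two moments. \emph{Ann. Statist.}, 49(4):2206--2230, 2021.

\bibitem{LRS} T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145, 1984.

\bibitem{NBA} V.~B. Nevzorov, N.~Balakrishnan, and M.~Ahsanullah. Simple characterizations of Student's $t_2$-distribution. \emph{J. Roy. Statist. Soc. Ser. D}, 52(3):395--400, 2003.

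\bibitem{Ng} M.~K. Ng. A note on constrained $k$-means algorithms. \emph{Pattern Recognit.}, 33(3):515--519, 2000.

\bibitem{Pollard} D.~Pollard. Strong consistency of $k$-means clustering. \emph{Ann. Statist.}, 9(1):135--140, 1981.

\bibitem{Portier} F.~Portier. A uniform relative deviation inequality for VC-subgraph classes. arXiv:2607.11719, 2026.

\bibitem{ZH} N.~Zhivotovskiy and S.~Hanneke. Localization of VC classes: beyond local Rademacher complexities. arXiv:1606.00922, 2016.

\end{thebibliography}

\end{document}
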